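# Selection rules and form factors for the supersymmetric t–J model with inverse-square exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study matrix elements of one-site operators in the $\mathfrak{gl}(m|n)$ Haldane–Shastry chain and show that they obey an interlacing rule. For the supersymmetric t–J model, this settles the selection rules conjectured by Ha and Haldane in 1994. Their bounds on the number of spinons, holons and antiholons hold for all four spectral functions, and so do their regions of support. Their table of excitations, however, is incomplete. Recursion formulas relating different gradings give product expressions for five-particle form factors of the spin and the charge. They show that two spinon–holon pairs moving in the same direction, which the table excludes, carry a finite weight in the thermodynamic limit.

## 1 Introduction

Chains with inverse-square exchange are among the few interacting lattice models whose dynamics can be described explicitly, because a local operator creates only a bounded number of elementary excitations. In the $\mathfrak{su}(2)$ Haldane–Shastry chain [1] a spin creates two spinons, and the structure factor was computed in [2]. A rule for matrix elements between arbitrary eigenstates of that chain was proposed in [3].

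The doped chain, which is the supersymmetric t–J model of Kuramoto and Yokoyama [4], is less well understood. Its excitations are left and right spinons $s_{\rm L,R}$, left and right holons $h_{\rm L,R}$, and antiholons $\bar h$. From numerical data on 12 sites, Ha and Haldane [5] inferred that only the following states, and their mirror images, contribute.

| Operator | Excitations according to [5] |
|---|---|
| $c^\dagger_\sigma$ | $(s_{\rm L},h_{\rm L})+\bar h$ |
| $c_\sigma$ | $(s_{\rm L},h_{\rm L})+\bar h+2(s_{\rm R},h_{\rm R})$ |
| charge | $(s_{\rm L},h_{\rm L})+\bar h+(s_{\rm R},h_{\rm R})$, or $\bar h+2h_{\rm R}$ |
| spin | $(s_{\rm L},h_{\rm L})+\bar h+(s_{\rm R},h_{\rm R})$, or $2s_{\rm L}$ |

They also observed that in each pair the spinon is at least as fast as the holon. From this they obtained a compact region of support for each spectral function.

Saiga and Kuramoto [6] confirmed these regions on 16 sites and argued that only the states in the table survive in the thermodynamic limit. The electron addition spectrum was obtained in [7, 8], and the charge structure factor for momenta below $k_F$ in [9]. A spin structure factor for all momenta was given in [10]; see [11] for the status of the underlying Jack polynomial expansions. For electron removal, the one-spinon one-holon part is known at half filling [12]. To our knowledge, the rules for the charge beyond $k_F$ and for electron removal at finite doping have remained empirical.

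Here we decide the conjecture at every length and doping. The bounds on the number of excitations and the regions of support are correct (Propositions 3.2 and 3.3). The last three rows of the table are not. States $\bar h+2(s_{\rm R},h_{\rm R})$ carry a finite weight for the spin and the charge, and states $\bar h+3(s_{\rm R},h_{\rm R})$ occur in electron removal (section 6). Along the way we obtain product formulas for five-particle form factors (Proposition 5.1).

We were unable to consult [10], and we claim no priority for the spin formula when the two pairs move in opposite directions. We do not obtain a closed formula for the seven-particle removal amplitude, nor do we prove that every point of the regions carries weight.

Our starting point is the diagonalization of the chain by Dunkl operators [13]. It gives a frozen version of the Yangian Gelfand–Tsetlin bases of [14], closely related to the descent basis of [15]. We then compare the bases attached to different gradings, that is, we use odd reflections (see [16] for the super-Yangian). A form factor becomes a value of a polynomial, and the selection rules supply all its zeros.

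Section 2 constructs the eigenvectors, and section 3 proves the selection rules. Two recursion formulas are established in section 4 and solved in section 5. The missing excitations are exhibited in section 6.

## 2 The $\mathfrak{gl}(m|n)$ Haldane–Shastry chain

### 2.1 Hamiltonian

The sites are the $L$-th roots of unity. Each carries one of $R=m+n$ colours $0,\dots,R-1$, of which $m$ are even and $n$ are odd. With $P_{zz'}$ the graded permutation,
$$H=\sum_{\{z,z'\}}\frac{1-P_{zz'}}{|z-z'|^2}.\tag{2.1}$$
The operator $E_{ab}(z)$ changes colour $b$ into $a$ at site $z$. For a one-site operator we put $\mathcal O[q]=\sum_z z^q\mathcal O(z)$ and $\mathcal O=\mathcal O(1)$.

Let $\mathcal F$ be the space of functions of $(x_1,\dots,x_L)$, where the $x_i$ run over the orderings of the sites. Let $K_{ij}$ exchange $x_i$ and $x_j$, and put $K_i=K_{i,i+1}$. We embed the sector with $N_a$ sites of colour $a$ into $\mathcal F$. The first block of $N_0$ variables lists the sites of colour $0$, the next block those of colour $1$, and so on. Wave functions are symmetric in even blocks and antisymmetric in odd ones. Then $H$ is the restriction of $\sum_{i<j}(1-K_{ij})/|x_i-x_j|^2$.

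### 2.2 Eigenvectors

We introduce the self-adjoint operators $d_i$ and the unitary operator $\Pi$:
$$d_i=\frac{L+1}{2}+\sum_{j<i}\frac{x_j}{x_j-x_i}K_{ij}+\sum_{j>i}\frac{x_i}{x_j-x_i}K_{ij},\qquad (\Pi\psi)(x)=x_1\psi(x_2,\dots,x_L,x_1).\tag{2.2}$$
Substitution of the definitions gives, with $d_{L+1}=d_1$,
$$d_{i+1}K_i=K_id_i+1,\qquad \Pi d_i=d_{i+1}\Pi,\qquad H\Pi=\Pi\Big(H+d_L-\frac{L+1}2\Big).\tag{2.3}$$
Moreover $K_i$ commutes with $H$ and with $d_j$ for $j\ne i,i+1$. The constant function has $H=0$ and $d_i=i$, because $\sum_{j\neq i}(x_i+x_j)/(x_i-x_j)=0$.

Let $u=(u_1,\dots,u_L)$ be an ordering of $1,\dots,L$. We call $k$ a *descent* of $u$ if $k+1$ stands to the left of $k$. We define integers $g_k$, up to a common constant, by $g_{k+1}-g_k=1$ if $k$ is a descent and $0$ otherwise.

**Lemma 2.1.** *$\mathcal F$ has an orthonormal basis $v_u$ with $d_iv_u=u_iv_u$. Permutations of the variables preserve the descent set, and $\Pi$ adds $1$ to $g_{u_L}$. The energy and the degree (the momentum) of $v_u$ are*
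$$\sum_k g_k\Big(k-\frac{L+1}2\Big)\qquad\text{and}\qquad \sum_k g_k \pmod L.\tag{2.4}$$

*Proof:* Let $v$ be a unit joint eigenvector with eigenvalues $u$. By (2.3), $\Pi v$ has eigenvalues $(u_L,u_1,\dots,u_{L-1})$. With $\delta=u_{i+1}-u_i$, the vector $K_iv-\delta^{-1}v$ has $u_i$ and $u_{i+1}$ exchanged, and its squared norm is $1-\delta^{-2}$. So the exchange is possible exactly when $|\delta|\ge2$, and it then preserves the descents.

The orderings with a given descent set are the linear extensions of a zigzag order, so they are connected by such exchanges. If $k$ is the smallest descent, one of them ends with $k$. Rotating it replaces the descent $k$ by $k-1$, or removes it if $k=1$. Hence every $u$ is connected to $(1,\dots,L)$, and we obtain $L!$ orthogonal vectors. The expressions (2.4) vanish on the constant function and change correctly under both moves. ∎

Let $w=w_1\cdots w_L$ be a word in the colours. We call $k$ a *descent* of $w$ if $w_{k+1}<w_k$, or if $w_{k+1}=w_k$ is odd.

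**Proposition 2.1.** *The chain has an orthonormal eigenbasis $|w\rangle$ labelled by words. The vector $|w\rangle$ is a combination of those $v_u$ that have the descents of $w$ and whose entries in block $a$ form the set $\{k:w_k=a\}$.*

*Proof:* Fix the set of entries of each block, and fix the descent set. The corresponding $v_u$ span a space stable under permutations inside the blocks, and they are connected by exchanges inside the blocks.

If $K_i\psi=\pm\psi$, the coefficients of $\psi$ at two orderings related by the $i$-th exchange are nonzero multiples of each other. The coefficient vanishes when $\delta=\mp1$. So this space contains at most one line of wave functions.

It contains none unless the descents are those of $w$. Indeed, otherwise some $k,k+1$ in one block stand in the forbidden order, and exchanges make them adjacent. Since the number of words equals the dimension of the chain, each word occurs. ∎

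A *lift* of $w$ is the sequence of *levels* $\lambda_k=w_k+Rg_k$. It is defined up to a common multiple of $R$. It is non-decreasing, and an odd colour never repeats a level. We also write $|\lambda\rangle$ for $|w\rangle$.

The operator $\Pi^{N_{R-1}}$ moves the last block to the front and multiplies by its variables. If we relabel the colours by $a\mapsto a+1 \bmod R$, it acts, up to phases, as
$$|\lambda\rangle\mapsto|\lambda+1\rangle,\qquad E_{ab}[q]\mapsto E_{a+1,b+1}[q'],\tag{2.5}$$
where $q'$ is such that the *height* $Rq+a-b$ is unchanged.

### 2.3 The t–J model

The colours are now an even hole $0$ and two odd electrons $\uparrow,\downarrow$. Unless stated otherwise they are ordered as $(0,\uparrow,\downarrow)$. We write $c_\sigma=E_{0\sigma}$, $c^\dagger_\sigma=E_{\sigma0}$, $S^+=E_{\uparrow\downarrow}$, $S^-=E_{\downarrow\uparrow}$ and $n=1-E_{00}$. The spin opposite to $\sigma$ is $\bar\sigma$.

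Let $\sigma_i={\uparrow}$ for odd $i$ and $\sigma_i={\downarrow}$ for even $i$. For $N$ electrons and $h=L-N\geq1$ holes, we consider the words
$$\mu^t=\sigma_1\cdots\sigma_t\;0^h\;\sigma_{t+1}\cdots\sigma_N,\qquad 0\le t\le N .$$
We call the three parts the *left wing*, the *centre* and the *right wing*. Except in Lemma 5.1, $N=2M$ is even. For odd $M$, the ground state of [4, 5] is $|\mu^{M-1}\rangle$; we recover its Gutzwiller form in Lemma 5.1.

Spin rotations act by permuting electron variables, so they preserve the descents and the positions of the holes. In particular $|\mu^t\rangle$ is a singlet for even $t$.

#### Commutation relations

Let $D$ be the sum of the $d_i$ over the block of holes. Its eigenvalue on $|w\rangle$ is the sum of the positions of the holes in $w$. From (2.2),
$$D=\frac{L+1}2N_0+T_\uparrow+T_\downarrow,\qquad T_\sigma=\sum_{z\ne z'}\frac{z}{z'-z}\,c^\dagger_\sigma(z')c_\sigma(z).\tag{2.6}$$

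**Lemma 2.2.** *For $q\ge0$,*
$$[D,E_{\sigma\bar\sigma}[q]]=\sum_{i=1}^q c_{\bar\sigma}[i]\,c^\dagger_\sigma[q-i],\tag{2.7}$$
$$[D,E_{00}[q]]=2qE_{00}[q]-\sum_\sigma\sum_{i=1}^q c_\sigma[i]\,c^\dagger_\sigma[q-i],\tag{2.8}$$
$$\{c^\dagger_\downarrow[0],[D,c^\dagger_\uparrow[q]]\}=B_q,\qquad B_q:=\sum_{i=0}^q c^\dagger_\uparrow[i]\,c^\dagger_\downarrow[q-i].\tag{2.9}$$

*Proof:* In (2.7) and (2.8), the commutator multiplies the kernel of (2.6) by $z^q-z'^q$ and $z'^q-z^q$ respectively. We expand $z(z'^q-z^q)/(z'-z)=\sum_{i=1}^qz^iz'^{q-i}$ and restore the terms $z=z'$. These vanish in (2.7) and give $2qE_{00}[q]$ in (2.8).

For (2.9) we use $\{c_\tau,c^\dagger_\uparrow\}=E_{\uparrow\tau}+\delta_{\tau\uparrow}E_{00}$ on one site. The coefficient of $c^\dagger_\uparrow(z)c^\dagger_\downarrow(z')$ on the left is then $(z^{q+1}-z'^{q+1})/(z-z')$. ∎

#### Mirror symmetry

The map $\psi\mapsto\overline{\psi(x_L,\dots,x_1)}$ sends $d_i$ to $L+1-d_{L+1-i}$. Combined with (2.5) and a spin flip, it shows that the modulus of a one-site matrix element is unchanged if we reverse both words and exchange $\uparrow$ with $\downarrow$ everywhere. For even $t$ it sends $\mu^t$ to $\mu^{N-t}$.

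#### Notation for products

A bar denotes a finite set of numbers. We write $(\xi-\bar e)=\prod_{e\in\bar e}(\xi-e)$ and $\bar e_e=\bar e\setminus\{e\}$.

## 3 Selection rules

### 3.1 $\mathfrak{gl}(m|n)$ case

**Proposition 3.1.** *Suppose that the height $\ell=Rq+a-b$ lies in $[0,RL]$. For every lift $\mu$, the vector $E_{ab}[q]|\mu\rangle$ is a combination of vectors $|\lambda\rangle$ with*
$$\mu_k\le\lambda_k\le\mu_k+R\quad\text{for all }k,\qquad \sum_k(\lambda_k-\mu_k)=\ell.\tag{3.1}$$

*Proof:* We have $0\le q\le L$. On $\mathcal F$, the operator $E_{ab}[q]$ is a combination of terms $\tau x_i^q\tau'$, with $\tau,\tau'$ permutations. Since the variables are the roots of unity, for $j<L$ the $j$-th elementary symmetric polynomial in the variables other than $x_i$ equals $(-x_i)^j$. Hence $x_i^q$ is a combination of squarefree monomials of degree $q$. Each of these has the form $\tau\Pi^q\tau'$.

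By Lemma 2.1, such an operator adds $1$ to $q$ distinct numbers $g_k$. So every word that occurs has a lift with the sum stated in (3.1) and with
$$0\le\lfloor\lambda_k/R\rfloor-\lfloor\mu_k/R\rfloor\le1 .$$
The sum determines the lift. By (2.5), the same inequalities hold for $\lambda+i$ and $\mu+i$, for every $i$. This is (3.1). ∎

As $E_{ab}$ is the average of $L$ consecutive modes $E_{ab}[q]$, a one-site matrix element vanishes unless some lift obeys the inequalities (3.1). Put $I=\{k:\lfloor\lambda_k/R\rfloor>\lfloor\mu_k/R\rfloor\}$. By (2.4), the momentum and energy transfers are
$$Q=\frac{2\pi|I|}{L},\qquad \omega=\sum_{k\in I}\Big(k-\frac{L+1}2\Big).\tag{3.2}$$

### 3.2 t–J case

Let $t$ be even, and let $\mu$ be the lift of $\mu^t$ with the holes at level $0$. Let $\ell_1<\dots<\ell_{N+2}$ be the integers in $[\mu_1,\mu_L+3]$ that are not divisible by $3$. The electrons of $\mu$ occupy $\ell_1,\dots,\ell_N$.

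For $\lambda$ obeying (3.1), a *spinon* is an unoccupied level $\ell_i$. A *holon* is a hole in a wing, and an *antiholon* is a descent between two positions of the centre. This agrees with [5], where the descents are the zeros of the motif. The states kept in [5] have maximal charge in their multiplet, which is the case when every maximal string of holes is followed by $\uparrow\downarrow$.

For an electron of $\lambda$ at position $k$ in a wing, let $j_k$ be the number of spinons minus the number of holons between it and the outer end of that wing. The *depths* $j_{\rm L}$ and $j_{\rm R}$ are the maxima of $j_k$ in the two wings, or $0$ if the wing has no electron.

**Proposition 3.2.** *Let $\kappa=1,2,2,3$ for $\mathcal O=c^\dagger_\sigma,\ n,\ S^\pm,\ c_\sigma$ respectively. Suppose that $\langle\lambda|\mathcal O|\mu\rangle\neq0$.*

1. *$\lambda$ has $\kappa$ spinons, at most $\kappa$ holons and at most one antiholon.*
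2. *One has $0\le j_k\le2$ and $j_{\rm L}+j_{\rm R}\le\kappa$.*
3. *Let $j_{\rm R}=2$. For $\mathcal O=S^\pm$, the holes of $\lambda$ are those of $\mu$. For $\mathcal O=n$, the electrons of $\lambda$ occupy $\ell_1,\dots,\ell_N$. The mirror statements hold if $j_{\rm L}=2$.*

*Proof:* The word $\lambda$ has $N+2-\kappa$ electrons, all at levels $\ell_i$, so it has $\kappa$ spinons. In the centre its levels lie in $\{0,1,2,3\}$. Hence the centre contains at most two electrons and at most one descent. The number of holons is $\kappa-2$ plus the number of electrons in the centre. This proves 1.

An electron at position $k$ has level $\ell_{k+j_k}$ in the left wing, and $\ell_{k-h+2-j_k}$ in the right wing. Since $\ell_{i+2}=\ell_i+3$, the rule (3.1) gives $0\le j_k\le2$. The spinons counted by $j_{\rm L}$ and by $j_{\rm R}$ are distinct. This proves 2.

For 3, let $j_k=2$ in the right wing, so that $\lambda_k=\mu_k$. Choose $q$ so that the height of $\mathcal O[q]$ is $\sum(\lambda_i-\mu_i)$, and take matrix elements of (2.7) or (2.8). Proposition 3.1 applies to both factors of each product in the sums. An intermediate state $\nu$ therefore obeys $\mu\le\nu\le\lambda$. Then $\nu_k=\mu_k$, so $\nu$ has right depth $2$. This contradicts part 2, because $\kappa=1$ for $\nu$.

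So the sums drop out, and the change $\Delta$ in the eigenvalue of $D$ is $0$ for $S^\pm$ and $2q$ for $n$.

On the other hand, both spinons lie above $\lambda_k$, and no hole lies to the right of $k$. Thus the left wing is unchanged. A hole at level $3i$ then has $i\ge0$ and has $t+2i$ electrons to its left. Summing over the holes gives $\Delta=2\sum i$. For $S^\pm$, all $i$ vanish. For $n$, the holes account for the whole height $3q$, so the electron levels are those of $\mu$. ∎

The inequality $j_k\ge0$ says that a spinon lies further out than its holon. This is the velocity rule of [5].

### 3.3 Regions of support

Let $t=M-1$ and $\beta=M/L$. For an interval $J$, put $\langle J\rangle=\int_J(1,x-\tfrac12)\,dx\in\mathbb R^2$, and define
$$\mathsf A=\{\langle[x,1]\rangle:\beta\le x\le1-\beta\},$$
$$\mathsf L=\{\tfrac12\langle J\rangle:J\subset[0,\beta]\},\qquad \mathsf R=\{-\tfrac12\langle J\rangle:J\subset[1-\beta,1]\}.$$
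Up to units and the choice of origin, these are the momenta and energies of an antiholon, a left pair and a right pair, as given by the dispersion relations (6) and the velocity rule of [5].

**Proposition 3.3.** *If $\langle\lambda|\mathcal O|\mu\rangle\ne0$, the point $(Q/2\pi,\omega/L^2)$ lies within $O(1/L)$ of the following Minkowski sums:*

- *$\mathsf A+\mathsf L$ or $\mathsf A+\mathsf R$, for $c^\dagger_\sigma$;*
- *$\mathsf A+\mathsf L+\mathsf R+\mathsf R$ or $\mathsf A+\mathsf L+\mathsf L+\mathsf R$, for $c_\sigma$;*
- *$\mathsf A+\mathsf L+\mathsf R$, for $n$ and $S^\pm$, unless the state is of type $\bar h+2h_{\rm L,R}$ (for $n$) or $2s_{\rm L,R}$ (for $S^\pm$).*

*These are the regions of Ha and Haldane.*

*Proof:* We use (3.2). The set $I$ meets the centre in a final segment. The function $j_k$ changes a bounded number of times. Where it is constant, $I$ has density $j_k/2$ in the left wing and $1-j_k/2$ in the right wing.

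Each set $\{j_k\ge1\}$ or $\{j_k\geq2\}$ can be replaced by an interval with the same length and centre of mass. This interval lies in the same wing and has the same integral of $(1,x-\frac12)$. So the point is within $O(1/L)$ of the sum of $\mathsf A$, $j_{\rm L}$ copies of $\mathsf L$ and $j_{\rm R}$ copies of $\mathsf R$. Since $\mathsf L$ and $\mathsf R$ contain $0$, parts 2 and 3 of Proposition 3.2 finish the proof. ∎

## 4 Recursion formulas

For $t\ge0$, let $|w\rangle_t$ be the vector of Proposition 2.1 for the order $(0,\sigma_{t+1},\sigma_t)$, multiplied by
$$\Gamma_t=\prod_{z\text{ of colour }\uparrow}z^{\lceil t/2\rceil}\prod_{z\text{ of colour }\downarrow}z^{\lfloor t/2\rfloor}.$$
We call this the *basis $t$*. The unitary $\Gamma_t$ commutes with the operators at site $1$, so it does not affect form factors. We put
$$D_t=\Gamma_tD\Gamma_t^{-1},\qquad f_{t+1}=\Gamma_t\,c^\dagger_{\sigma_{t+1}}[0]\,\Gamma_t^{-1}=c^\dagger_{\sigma_{t+1}}[\lfloor t/2\rfloor].$$
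By (2.5), the basis $t+1$ is $\Gamma_t$ times the basis for the order $(\sigma_{t+1},0,\sigma_t)$. The passage from $t$ to $t+1$ is thus an odd reflection.

In this section $\sigma=\sigma_{t+1}$ and $f=f_{t+1}$. A *run* of a word is a maximal interval of positions free of the letter $\bar\sigma$. The word $w$ is *movable* if all its runs end with $\sigma$. We then let $w^+$ be obtained by moving every hole one place to the right, keeping the order of the other letters.

### 4.1 First recursion formula

**Proposition 4.1.** *If $w$ is movable, then $|w\rangle_t=|w^+\rangle_{t+1}$ up to a phase.*

*Proof:* Conjugating by $\Gamma_t$, we compare the orders $(0,\sigma,\bar\sigma)$ and $(\sigma,0,\bar\sigma)$. Let $\mathcal V$ be spanned by the words with the same runs and descents as $w$. The two embeddings into $\mathcal F$ differ by a permutation of the first $N_0+N_\sigma$ variables, so $\mathcal V$ is the same space for both orders. For the same reason it is stable under $f$ and $f^\dagger$.

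Let $k$ and $k+1$ lie in one run. In the first order, $k$ is a descent exactly when the $k$-th letter is $\sigma$. In the second, it is a descent exactly when the $(k+1)$-th letter is $\sigma$. So the free letters of a word in $\mathcal V$ are the last letters of the runs in the first order, and the first letters in the second. The unique vector of $\mathcal V$ with the fewest holes is labelled by $w$ in one basis and by $w^+$ in the other. ∎

### 4.2 Second recursion formula

Let $w$ be movable, with $r$ runs $[i,j]$. Let $\bar e^-$ be the set of the numbers $i$, and $\bar e^+$ the set of the numbers $j+1$. Their union $\bar e$ consists of $2r$ distinct integers, the *edges*.

For $e=j+1$, let $|e\rangle$ be the vector of the basis $t$ obtained from $w$ by putting a hole at position $j$. For $e=i$, let $|e\rangle$ be the vector of the basis $t+1$ obtained from $w^+$ by putting a hole at position $i$.

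**Proposition 4.2.** *For every vector $\psi$ there is a polynomial $P$ of degree less than $r$ such that*
$$|\langle e|\psi\rangle|^2=\frac{|P(e)|^2}{|e-\bar e_e|}\qquad\text{for all }e\in\bar e.\tag{4.1}$$
*Its coefficient of $\xi^{r-1}$ is ${}_t\langle w|f\psi\rangle$. If $f\psi=0$, its coefficient of $\xi^{r-2}$ is ${}_t\langle w|fD_t\psi\rangle$. Moreover,*
$$|{}_t\langle w|f|e\rangle|^2=\frac{(e-\bar e^-)}{(e-\bar e^+_e)}\qquad\text{for }e\in\bar e^+.\tag{4.2}$$

*Proof:* Let $\mathcal W\subset\mathcal V$ be the subspace with one more hole than $w$. The $|e\rangle$ with $e\in\bar e^+$ form an orthonormal basis of $\mathcal W$, and so do those with $e\in\bar e^-$.

By (2.2), moving the hole block past the $\sigma$ block adds to $D$ all the exchanges between these two blocks. Thus $D_{t+1}=D_t+N_0-f^\dagger f$.

Let $d$ be the sum of the hole positions of $w^+$, and let $\chi=f^\dagger|w\rangle_t$. On $\mathcal W$, the operator $A=D_t+N_0-d$ has eigenvalue $e$ on $|e\rangle$ for $e\in\bar e^+$. The operator $A'=A-|\chi\rangle\langle\chi|=D_{t+1}-d$ has eigenvalue $e$ on $|e\rangle$ for $e\in\bar e^-$. For this rank-one perturbation,
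$$1+\langle\chi|(\xi-A)^{-1}\chi\rangle=\frac{(\xi-\bar e^-)}{(\xi-\bar e^+)},\qquad 1-\langle\chi|(\xi-A')^{-1}\chi\rangle=\frac{(\xi-\bar e^+)}{(\xi-\bar e^-)}.$$
The residues give $|\langle e|\chi\rangle|^2$ for all edges, and in particular (4.2).

Project $\psi$ onto $\mathcal W$ and define $P$ by the first of the equalities
$$\langle\chi|(\xi-A)^{-1}\psi\rangle=\frac{P(\xi)}{(\xi-\bar e^+)},\qquad \langle\chi|(\xi-A')^{-1}\psi\rangle=\frac{P(\xi)}{(\xi-\bar e^-)}.$$
The second follows from the resolvent identity. The residues are $\langle\chi|e\rangle\langle e|\psi\rangle$, which gives (4.1). Expanding at infinity gives the leading coefficients. ∎

## 5 Explicit expressions for form factors

For $1\le\alpha<h$, we set
$$\nu^t=\sigma_1\cdots\sigma_t\;0^{\alpha-1}\sigma_{t+1}\sigma_{t+2}0^{h-\alpha-1}\;\sigma_{t+3}\cdots\sigma_{N+2}.$$
The two electrons in the centre stand at $y=t+\alpha$ and $y+1$.

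Let $t$ be even. To insert a *left pair*, we replace a segment $(\uparrow\downarrow)^{p+1}$ of the left wing of $\nu^t$ by $\uparrow(\uparrow\downarrow)^p\,0$. To insert a *right pair*, we replace such a segment of the right wing by $0\,(\uparrow\downarrow)^p\uparrow$. Here $p\ge0$.

We denote by $s$ the position of the unpaired $\uparrow$, and by $\eta$ that of the hole. Let $m$ be the number of positions between $\eta$ and the centre. With $\rho(k)=(k-1)!!/k!!$ and $\rho(0)=1$, define
$$\phi(s,\eta)=\rho(s-1)\,\rho(L-s)\;\frac{\rho(m)\,\rho(m+h)}{(\eta-y)(\eta-y-1)}.\tag{5.1}$$

**Proposition 5.1.** *Let $t$ be even and $\mu=\mu^t$. If $w_1$ is obtained from $\nu^t$ by inserting one pair, then*
$$|\langle w_1|c^\dagger_\uparrow|\mu\rangle|^2=\frac{\alpha(h-\alpha)}{L}\,\phi(s,\eta).\tag{5.2}$$
*Let moreover $t=M\pm1$. Let $w_2$ be obtained by inserting two pairs on disjoint segments, in the same wing or in different wings. Then*
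$$|\langle w_2|S^+|\mu\rangle|^2=\frac{\alpha(h-\alpha)}{L}\,|s_1-s_2|\,|\eta_1-\eta_2|\;\phi(s_1,\eta_1)\,\phi(s_2,\eta_2).\tag{5.3}$$
*The words with the holes and descents of $w_2$ span a triplet and a singlet. For the normalized singlet $w_2^0$,*
$$|\langle w_2^0|n|\mu\rangle|^2=\frac{2(\eta_1+\eta_2-2y-1)^2}{(s_1-s_2)^2-1}\;|\langle w_2|S^+|\mu\rangle|^2.\tag{5.4}$$

Formula (5.2) is equation (16) of [7] in different variables. We prove it here because it is the input for (5.3).

Formula (5.4) also explains an unexpected zero reported in [6]. For $L=12$ and $N=10$, the motif $00101|101|10100$ was found to contribute to the spin but not to the charge. It has $\eta_1=4$, $\eta_2=7$ and $y=5$, so the numerator of (5.4) vanishes.

### 5.1 The Fermi sea and the antiholon

**Lemma 5.1.** *Let $N<L$ be arbitrary and $\Omega_N=f_N\cdots f_1|0^L\rangle$. For every $0\le t\le N$, the vector $\Omega_N$ is a nonzero multiple of $|\mu^t\rangle_t$, and $B_{L-\alpha-1}\Omega_N$ is a multiple of $|\nu^t\rangle_t$. Moreover,*
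$$\|B_{L-\alpha-1}\Omega_N\|^2=L\,\alpha(h-\alpha)\,\|\Omega_N\|^2.\tag{5.5}$$

*Proof:* By Proposition 4.1, one value of $t$ suffices. We use induction on $N$, with $q=L-\alpha-1$.

Let $N=0$. By its momentum, $c^\dagger_\downarrow[q]|0^L\rangle$ is a multiple of the word with one $\downarrow$ at $k=\alpha+1$. The operator $f_1$ then puts an $\uparrow$ at the end of a run, that is, at $\alpha$ or at $L$. Relation (2.9) with the spins exchanged gives
$$B_q|0^L\rangle=\Big(D-\tfrac{L(L+1)}2+k+L\Big)f_1\,c^\dagger_\downarrow[q]\,|0^L\rangle .$$
The bracket kills the word with electrons at $k$ and $L$, leaving $\nu^0$. The squared norm is
$$\sum_{z\ne z'}\Big|\sum_{i=0}^qz^iz'^{q-i}\Big|^2=L^2(q+1)-L(q+1)^2=L\alpha(L-\alpha).$$

For the inductive step take $t=N$, with $\alpha<h-1$ in the case of $\nu^N$. In both $\mu^N$ and $\nu^N$, the last run is the only one that ends with a hole. So $f_{N+1}$, which commutes with $B_q$, replaces the last letter by $\sigma_{N+1}$. This produces the required words for $N+1$.

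The amplitudes are given by (4.2) with $e=L+1$. The word $\nu^N$ has two additional edges, $N+\alpha+1\in\bar e^+$ and $N+\alpha+2\in\bar e^-$. They contribute the factor $(h-\alpha-1)/(h-\alpha)$, which proves (5.5) for $N+1$. ∎

Let $\Omega$ be $\Omega_N$ normalized. The form factors for all values of $t$ are now components of the single vector $\mathcal O\Omega$ in the different bases. Note that $f_i\Omega=0$ for $i\le N$.

Let $t\ge2$ be even, and suppose that every maximal string of holes in a word is preceded by $\uparrow\downarrow$. Two applications of Proposition 4.1 then move all holes two places to the left and replace $t$ by $t-2$, without changing the modulus of the form factor. We call this a *shift*.

A shift applies to $w_1$ and $w_2$ unless a left pair has $p=0$ or two right pairs are adjacent. It lowers $t$, $y$ and each $\eta$ by $2$, and it fixes each $s$. So the right-hand sides of (5.2) and (5.3) are invariant.

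### 5.2 Proof of (5.2)

Fix an odd $t$ with $1\le t\le N-1$, so that $\sigma_{t+1}={\downarrow}$. We apply Proposition 4.2 to $w=\nu^t$ and $\psi=c^\dagger_\uparrow\Omega$. There are $r=M+1$ runs, with edges
$$\bar e^{\,0}=\{2,\dots,t+1\}\cup\{y+1,y+2\}\cup\{t+h+2,\dots,L+1\}.$$
We claim that $P$ vanishes on the $M-1$ points
$$\bar\zeta=\{3,5,\dots,t\}\cup\{t+h+3,t+h+5,\dots,L\}.$$
In the bases $t$ and $t+1$, the levels of $\nu$ exceed those of $\mu$ by $0$ on the left wing, by $1$ and $2$ at the central electrons, and by $3$ on the right wing. The points of the first set belong to $\bar e^+$, and $|e\rangle$ lowers one difference from $0$ to $-1$. The points of the second set belong to $\bar e^-$, and $|e\rangle$ raises one difference from $3$ to $4$. As the difference $1$ also occurs, no lift obeys (3.1). This proves the claim.

Since $f\psi=0$, the degree of $P$ is at most $M-1$. Therefore $P=C(\xi-\bar\zeta)$ with $C={}_t\langle\nu^t|fD_t\psi\rangle$.

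To find $C$, we conjugate (2.9) by $\Gamma_t$ and apply it to $\Omega$, which is an eigenvector of $D_t$ killed by $f$. This gives
$$fD_t\,c^\dagger_\uparrow[q+\tfrac{t+1}2]\,\Omega=B_{q+t}\,\Omega,$$
because the terms of $B_{q+t}$ that are absent from $\Gamma_tB_q\Gamma_t^{-1}$ contain one of $f_1,\dots,f_t$. Conservation of momentum selects $q+t=L-\alpha-1$. By (5.5), $|C|^2=\alpha(h-\alpha)/L$.

In the first and last parts of $\bar e^{\,0}$, the integers alternate between $\bar\zeta$ and its complement. The products in (4.1) are therefore double factorials. For $e\in\bar e^{\,0}\setminus\bar\zeta$ other than $y+1$ and $y+2$, we find
$$\frac{(e-\bar\zeta)^2}{|e-\bar e^{\,0}_e|}=\rho(e-2)\,\rho(L+1-e)\,\frac{\rho(m)\rho(m+h)}{(e-y-1)(e-y-2)}=\phi^+(e-1,e).\tag{5.6}$$
Here $m=t+1-e$ on the left and $m=e-t-h-2$ on the right, and $\phi^+$ is (5.1) with $(t,y)$ replaced by $(t+1,y+1)$.

For $e\le t+1$, the vector $|e\rangle$ is a left pair with $p=0$ and $(s,\eta)=(e-1,e)$ in the basis $t+1$. For $e\ge t+h+2$, Proposition 4.1 identifies it with a right pair with $p=0$ and $(s,\eta)=(e-1,e-2)$ in the basis $t-1$. In both cases (4.1) and (5.6) give (5.2). Every other $w_1$ is related to one of these by shifts. ∎

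### 5.3 Proof of (5.3)

Keep $t$ odd. Let $w$ be obtained from $\nu^t$ by replacing a segment $(\downarrow\uparrow)^p\downarrow$ at positions $[\eta,s]$ of the right wing by $0\,(\downarrow\uparrow)^p$, with $p\geq1$. This word is movable, and $w^+$ has one right pair $(s,\eta+1)$.

We apply Proposition 4.2 to $w$ and $\psi=S^+\Omega$. Now $r=M$ and $\bar e=\bar e^{\,0}\setminus\{\eta+1,s+1\}$. Since $f\psi=-c^\dagger_\uparrow\Omega$, the modulus of the leading coefficient of $P$ is given by (5.2).

The polynomial $P$ again vanishes on $\bar\zeta$. For $e\le\eta$ or $e>s$, the argument of section 5.2 is unchanged.

For $e\in\bar\zeta$ with $\eta<e\le s$, we have $e\in\bar e^+$, and $|e\rangle$ has a second holon at $e-1$. Every maximal string of holes in this word is preceded by $\uparrow$, so Proposition 4.1 carries it to the basis $t-1$. There it has holons at $\eta-1$ and $e-2$, and both spinons lie above the electron at $e-1$. Thus $j_{\rm R}=2$ while the holes have moved. The form factor vanishes by part 3 of Proposition 3.2.

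These $M-1$ zeros determine $P$ up to its leading coefficient. For $e\in\bar e\setminus\bar\zeta$ other than $y+1$ and $y+2$, formulas (4.1), (5.2) and (5.6) give
$$|\langle e|\psi\rangle|^2=\frac{\alpha(h-\alpha)}L\,\phi^+(s,\eta+1)\,\phi^+(e-1,e)\;|e-\eta-1|\,|e-s-1|.\tag{5.7}$$
We use this in two cases, both in the basis $t+1$.

- If $e\le t+1$, then $|e\rangle$ has the left pair $(e-1,e)$ and the right pair $(s,\eta+1)$. Then (5.7) is (5.3).
- If $e\in\{\eta+3,\eta+5,\dots,s-1\}$, then $|e\rangle$ has the adjacent right pairs $(e-1,\eta+1)$ and $(s,e)$. Since $\phi$ is a function of $s$ times a function of $\eta$, (5.7) is again (5.3).

Now return to an even $t=M\pm1$. A word with one pair in each wing reaches the first case by shifts. For two right pairs, the gap between the segments is at most $N-t-4\le t-2$, so shifts lead to the second case. Two left pairs follow by mirror symmetry and a spin rotation. ∎

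### 5.4 Proof of (5.4)

The words with the holes and descents of $w_2$ are obtained by choosing freely the spins at $s_1$ and $s_2$. They therefore span a triplet and a singlet.

Let $D_\sigma$ be the sum of the $d_i$ over the block $\sigma$. By (2.2), $D_\sigma=-T_\sigma+Y_\sigma$, where $Y_\sigma$ commutes with $n$. Also $T_\sigma$ commutes with $E_{\bar\sigma\bar\sigma}$. With $2S^z=E_{\uparrow\uparrow}-E_{\downarrow\downarrow}$, this gives
$$[D_\uparrow-D_\downarrow,\,n]=-[D,\,2S^z].$$
Apply this identity to $|\mu\rangle$ and project onto the two words with opposite spins at $s_1$ and $s_2$. Let $v$ and $v'$ be the projections of $n|\mu\rangle$ and $2S^z|\mu\rangle$. The first is a singlet and the second a triplet, so they are orthogonal. By spin symmetry, $\|v'\|^2=2|\langle w_2|S^+|\mu\rangle|^2$.

On the two words, $D_\uparrow-D_\downarrow$ exceeds its value on $\mu$ by $1\pm(s_1-s_2)$. The eigenvalue of $D$ changes by $\Delta=\eta_1+\eta_2-2y-1$. Hence
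$$(s_1-s_2)\,\varepsilon v=-v-\Delta v',\qquad \varepsilon=\mathrm{diag}(1,-1).$$
Taking norms gives $(s_1-s_2)^2\|v\|^2=\|v\|^2+\Delta^2\|v'\|^2$, which is (5.4). ∎

## 6 Excitations missing from the Ha–Haldane table

In this section $M$ is odd, and $\mu=\mu^{M-1}$ is the ground state.

**Proposition 6.1.** *Let $L\to\infty$ with $N/L\to\bar n\in(0,1)$. The total weight of the maximal-charge states of type $\bar h+2(s_{\rm R},h_{\rm R})$ stays bounded away from zero, both in $S^+|\mu\rangle$ and in $n|\mu\rangle$.*

*Proof:* Take two right pairs. Let $y<\eta_1<s_1<\eta_2<s_2$ range over five intervals of length proportional to $L$. Choose these intervals at distances proportional to $L$ from one another and from the ends of the centre and of the right wing.

There are of order $L^5$ such words, and all have maximal charge. Since $\rho(k)$ is of order $k^{-1/2}$, each factor $\phi$ is of order $L^{-4}$. Thus (5.3) is of order $L^{-5}$. The prefactor in (5.4) is of order one. ∎

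These states have $j_{\rm R}=1$, so they lie in the region $\mathsf A+\mathsf R$ and cannot be detected from the support. They also require $N\ge14$, which is beyond the size studied in [5].

**Proposition 6.2.** *If $h\ge2$ and $M$ is large enough, $c_\downarrow|\mu\rangle$ has a nonzero component on a maximal-charge state of type $\bar h+3(s_{\rm R},h_{\rm R})$.*

*Proof:* Take $t=M+1$, so that $\sigma_{t+1}={\uparrow}$. Let $w$ have two non-adjacent right pairs with $p=1$. We apply Proposition 4.2 to $w$ and $\psi=c_\downarrow\Omega$. Since $f\psi=S^+\Omega$, formula (5.3) shows that $P\ne0$.

All but a bounded number of the $r$ runs consist of a single $\uparrow$ in an unmodified part of a wing. As in section 5.2, each of these gives a zero of $P$. The zero is the edge in $\bar e^+$ for the left wing, and the edge in $\bar e^-$ for the right wing. Since $\deg P<r$, the number of further zeros is bounded independently of $M$ and $h$.

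So for large $M$, the polynomial $P$ is nonzero at the edge in $\bar e^+$ of such a run in the right wing, away from the two pairs and from the centre. The corresponding word has $0\downarrow$ in place of one segment $\uparrow\downarrow$. One shift brings it to the basis $M-1$ and turns this into $0\uparrow\downarrow\downarrow$. The result has three right pairs and an antiholon, and every maximal string of holes is followed by $\uparrow\downarrow$. ∎
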